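\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spra}{Spra}

\begin{document}

\title{Noetherian Banach rings and their adic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

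\begin{abstract}
We show that the noetherian hypotheses underlying ordinary and reified adic geometry cannot be cut down, even for rings with multiplicative norms. For each $n$, we construct a Dedekind domain $A$, complete for a multiplicative norm over $\QQ_p$, such that $A\{T_1,\dots,T_n\}$ is noetherian, $A\{T_1,\dots,T_{n+1}\}$ is not, and $A$ is not sheafy. We construct another which is strongly noetherian but not really strongly noetherian; it ceases to be sheafy when one passes to the reified spectrum or enlarges the base field. The main tool is an analogue for Banach algebras of Lech's theorem on completions of noetherian domains.
\end{abstract}

\maketitle

Tate's acyclicity theorem has been extended to a nonarchimedean Banach algebra $A$ under three kinds of hypotheses:
\begin{itemize}
\item
$A$ is \emph{strongly noetherian}, i.e., the Tate algebras $A\{T_1,\dots,T_n\}$ are all noetherian (Huber \cite{huber2}; see also \cite{zavyalov});
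\item
$A$ is \emph{stably uniform}, i.e., its rational localizations are all uniform (Buzzard--Verberkmoes \cite{bv}, Mihara \cite{mihara});
\item
$A$ is \emph{really strongly noetherian}, i.e., its Tate algebras of arbitrary real polyradii are all noetherian (Kedlaya \cite{reified}).
\end{itemize}
The first two apply to Huber's adic spectrum. The third applies to the reified adic spectrum, whose coverings include those of the full G-topology of Berkovich. Each hypothesis is a condition on infinitely many auxiliary rings, and one would like to make do with less. Does some fixed number of variables suffice? Is a noetherian ring sheafy once its norm is uniform, or even multiplicative? Do the radii equal to $1$ control the others, so that every noetherian adic space over a field has a reified counterpart?

In this paper, we answer all three questions in the negative. Let $K$ be a complete discretely valued field with residue field $k$.
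\begin{itemize}
\item
Suppose that $k$ is countable, e.g., $K = \QQ_p$ or $\FF_p((t))$. For every $n \geq 0$, there is a Banach algebra $A$ over $K$, with multiplicative norm and whose underlying ring is a Dedekind domain, such that $A\{T_1,\dots,T_n\}$ is noetherian, $A\{T_1,\dots,T_{n+1}\}$ is not, and $A$ is not sheafy (Theorem~\ref{T:main1}).
\item
For any $K$, there is a Dedekind domain with multiplicative norm which is strongly noetherian but not really strongly noetherian. Its reified structure presheaf is not a sheaf, and it becomes nonsheafy in the ordinary sense after an extension of the base field (Theorem~\ref{T:main2}).
\item
For any $K$, there is a noetherian domain which is uniform and sheafy, but has a rational localization with infinitely many idempotents (Theorem~\ref{T:main3}).
\end{itemize}

The closest earlier result is an example of Fujiwara, Gabber, and Kato \cite[\S 8.3]{fgk}, discussed in \cite[Remark~2.17]{banach-fields}: a Banach ring $F$ which is a field, but for which $F\{T\}$ is not noetherian. That example is not uniform, and it concerns only the first variable. On the other side, uniform rings which are not sheafy were found in \cite{bv, mihara} by giving anomalous norms to infinitely many monomials. We use monomials in a similar way. The new difficulty is to hide the anomaly from every ideal in $n$ variables, and then from the norm itself.

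We do this in two steps. First, we work with Banach fields consisting of the elements of a valued field which can be approximated at a prescribed rate by a chain of finite-dimensional subspaces. These generalize an example of Kedlaya \cite[Example~2.15]{banach-fields}. Their Tate algebras are noetherian when a countable list of conditions on the residue field holds. For reasons of transcendence degree, the conditions in $n$ variables survive the insertion into the chain of general monomials in $n+1$ independent elements.

Second, we show that \emph{every} nonzero Banach algebra $F$ of countable type has the form $A/xA$ for a closed subalgebra $A$ of a discretely valued field, in such a way that $F\{Z\}$ is a rational localization of $A$ and noetherian properties pass from $F$ to $A$ (Theorem~\ref{T:Lech}). This is a counterpart of Lech's construction of domains with prescribed completion \cite{lech}. Modulo a uniformizer of $K$, it becomes a form of the construction of Ferrand and Raynaud \cite{fr}; see \cite{olberding} for later developments of their method.

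We end with the limits of these results. We only treat discretely valued base fields, and for uncountable $k$ we only separate the case of one variable from that of none. We do not decide whether a noetherian ring which is stably uniform is strongly noetherian. Nor do we address the question in \cite[Remark~8.18]{reified} about coherent sheaves over rings which are not Tate.

\section{A three circles inequality}

We begin by isolating an inequality which holds whenever a Tate algebra is noetherian or a structure presheaf is a sheaf. Throughout the paper, let $K$ be a complete, nontrivially and discretely valued field with valuation ring $\frako$, uniformizer $\pi$, and residue field $k$.

\begin{defn}
A \emph{Banach algebra} is a commutative unital nonarchimedean Banach algebra over $K$. Only the equivalence class of its norm will matter, so we allow $\|ab\| \leq c\|a\|\|b\|$ for a constant $c$; the operator norm is then an equivalent submultiplicative norm. A Banach algebra is of \emph{countable type} if it has a dense subspace of at most countable dimension. We use freely the open mapping theorem, and the fact that ideals in a noetherian Banach algebra are closed \cite[Proposition~3.7.2/2]{BGR}.

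A real number $r>0$ is \emph{irrational} if no positive integer power of $r$ belongs to $|K^\times|$.
\end{defn}

\begin{defn}
For $A$ a Banach algebra, $A\{T_1/r_1,\dots,T_n/r_n\}$ is the completion of $A[T_1,\dots,T_n]$ for the norm $\sum a_I T^I \mapsto \max_I \|a_I\| r^I$. We omit radii equal to $1$, and often write $T$ for $T_1,\dots,T_n$. We say that $A$ is \emph{$n$-noetherian} if $A\{T_1,\dots,T_n\}$ is noetherian.

For $f_1,\dots,f_n \in A$, let $A\langle f_1,\dots,f_n \rangle$ be the quotient of $A\{T\}$ by the closure of $(T_1-f_1,\dots,T_n-f_n)$. This is the initial Banach $A$-algebra in which the $f_i$ are power-bounded. It is the ring of sections over the rational subspace $\{v(f_i) \leq 1\}$, both in the adic spectrum $\Spa(A,A^+)$ and in the reified spectrum $\Spra(A,A^{\Gr})$, for any choice of $A^+$ or $A^{\Gr}$. In both settings, the sheaf property passes to rational localizations \cite[Lemma~1.5]{huber2}, \cite[Lemma~7.4]{reified}.
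\end{defn}

\begin{defn}
Let $B$ be a Banach algebra. A unit $u \in B$ satisfies the \emph{three circles inequality at radius $r$} if there exists $C>0$ such that
\[
\|p u^s\| r^{-s} \leq C \max\{\|p\|, \|p u^{2s}\| r^{-2s}\} \qquad (p \in B;\ s = 1,2,\dots).
\]
\end{defn}

\begin{lemma} \label{L:circles}
Every unit of $B$ satisfies the three circles inequality at radius $r$ if any one of the following conditions holds.
\begin{enumerate}
\item[(a)]
The ring $B\{T/r\}$ in one variable is noetherian.
\item[(b)]
For some $B^{\Gr}$, the structure presheaf on $\Spra(B,B^{\Gr})$ is a sheaf.
\item[(c)]
We have $r=1$, and for some $B^+$, the structure presheaf on $\Spa(B,B^+)$ is a sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a). Multiplication by $T-u$ on $B\{T/r\}$ is injective because $T-u$ is a unit in $B\ps{T}$. Its image is closed, so there exists $C$ with $\|q\| \leq C\|(T-u)q\|$ for all $q$. Take $q = p\sum_{i=0}^{2s-1} T^i u^{2s-1-i}$. Then $(T-u)q = pT^{2s} - pu^{2s}$, while the coefficient of $T^{s-1}$ shows that $\|q\| \geq \|pu^s\|r^{s-1}$. This gives the inequality.

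Assume (b) or (c). The covering by $\{v(u) \leq r\}$ and $\{v(u) \geq r\}$ has rings of sections
\[
B_- = B\{T/r\}/\overline{(T-u)}, \qquad B_+ = B\{U/r^{-1}\}/\overline{(uU-1)}.
\]
The sheaf axiom identifies $B$ with the kernel of a continuous map defined on $B_- \oplus B_+$. By the open mapping theorem, the norm on $B$ is equivalent to the one induced by $B_- \oplus B_+$. Now note that $pu^s$ is represented by $pT^s$ in $B_-$ and by $pu^{2s}U^s$ in $B_+$.
\end{proof}

\section{Approximation rings}

We next describe a source of noetherian Banach algebras. The definition imitates that of the approximation spaces of classical analysis \cite{dl}.

\begin{defn}
Let $\calB$ be a Banach algebra with multiplicative norm $|\bullet|$. A \emph{scale} on $\calB$ is a chain $V = (V_0 \subseteq V_1 \subseteq \cdots)$ of closed $K$-subspaces with dense union, such that $1 \in V_0$ and $V_N V_N \subseteq V_{N+1}$ for all $N$. Write $d_N(f)$ for the distance from $f$ to $V_N$. The associated \emph{approximation ring} is
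\[
\calB_V = \{f \in \calB: \lim_{N \to \infty} N d_N(f) = 0\}, \qquad \|f\| = \max\{|f|, \sup_N N d_N(f)\}.
\]
Note that
\begin{equation} \label{eq:level}
\|f\| \leq (N+1)|f| \qquad (f \in V_N).
\end{equation}
\end{defn}

\begin{lemma} \label{L:approx}
The space $\calB_V$ is a Banach algebra in which $\bigcup_N V_N$ is dense. For any polyradius $r$, the ring $\calB_V\{T/r\}$ coincides isometrically with the approximation ring of $\calB\{T/r\}$ for the scale $(V_N\{T/r\})_N$.
\end{lemma}
\begin{proof}
Each $d_N$ is a seminorm bounded by $|\bullet|$, so $\calB_V$ is complete. From
\[
d_{N+1}(fg) \leq \max\{|f|d_N(g), |g|d_N(f)\},
\]
we see that $\calB_V$ is a ring and that $\|fg\| \leq 2\|f\|\|g\|$. Given $f \in \calB_V$ and $N \geq 1$, choose $v \in V_N$ with $|f-v| \leq 2d_N(f)$. Then $\|f-v\| \leq 2\sup_{M \geq N} Md_M(f)$, which proves density.

For the last assertion, we have $d_N(\sum a_I T^I) = \max_I d_N(a_I) r^I$. Hence the two norms agree on polynomials with coefficients in $\bigcup_N V_N$. These are dense in both rings by the previous paragraph and \eqref{eq:level}.
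\end{proof}

\begin{defn}
Let $D$ be a complete extension of $K$ with $|D| = |K|$ and residue field $E$. For a $K$-subspace $U$ of $D$, let $\overline{U} \subseteq E$ be the image of its unit ball. If $W$ is a scale on $D$, then $\bigcup_N \overline{W}_N = E$. We say that $W$ \emph{admits division in $n$ variables} if every ideal $J$ of $E[T] = E[T_1,\dots,T_n]$ has a finite set $H$ of nonzero generators such that
\begin{equation} \label{eq:division}
J \cap \overline{W}_N[T] \subseteq \sum_{h \in H} h \overline{W}_{N+1}[T]
\end{equation}
for all sufficiently large $N$.
\end{defn}

The proof of the following theorem uses a division algorithm in the manner of \cite[Theorem~3.2]{noetherian}. The additional observation is that each round of division moves only two steps up the scale, while the error decreases geometrically.

\begin{theorem} \label{T:division}
Let $\rho$ be irrational.
\begin{enumerate}
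\item[(a)]
Let $W$ be a scale on $D$ admitting division in $n$ variables. Then $F = D_W$ is a field and $F\{T_1,\dots,T_n,z/\rho\}$ is noetherian.
\item[(b)]
Let $K_\rho$ be the ring of series $\sum_{j \in \ZZ} c_j z^j$ over $K$ with $|c_j|\rho^j \to 0$ as $|j| \to \infty$, normed by $\max_j |c_j|\rho^j$. Let $S_0, S_1, \dots$ be finite sets with union $\ZZ$ such that $0 \in S_0$ and $S_N + S_N \subseteq S_{N+1}$. Then the approximation ring $F$ of $K_\rho$ for the scale $(\bigoplus_{j \in S_N} Kz^j)_N$ is a strongly noetherian field.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat the two cases together. In (a), put $\Gamma = S_N = \ZZ_{\geq 0}$. In (b), fix any $n$ and put $\Gamma = \ZZ$ and $D = W_N = K$, so that \eqref{eq:division} holds trivially. Let $\calB$ be the ring of series $f = \sum_{j \in \Gamma} f_j z^j$ with $f_j \in D\{T\}$ and $|f_j|\rho^j \to 0$. Let $V_N$ consist of those $f$ with $f_j \in W_N\{T\}$ for $j \in S_N$ and $f_j = 0$ otherwise. By Lemma~\ref{L:approx}, $\calB_V$ equals $F\{T,z/\rho\}$ in (a) and $F\{T\}$ in (b).

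For nonzero $\varphi \in D\{T\}$, let $\red(\varphi) \in E[T]$ be the reduction of $\pi^v \varphi$, where $v$ is chosen so that $|\pi^v\varphi| = 1$. Since $\rho$ is irrational, a nonzero $f \in \calB$ has a unique index $j$ with $|f_j z^j| = |f|$. We call $j$ the \emph{leading index} and $\red(f_j)$ the \emph{leading coefficient} of $f$.

Let $I$ be a nonzero ideal of $\calB_V$. Let $J_j$ consist of $0$ and the leading coefficients of the elements of $I$ with leading index $j$. This is an ideal of $E[T]$, because every element of $E[T]$ lifts to some $W_N[T]$. We have $J_j \subseteq J_{j+1}$, with equality if $\Gamma = \ZZ$. Hence there is a finite set $\Gamma_0 \subseteq \Gamma$ such that for all $N$ and all $j \in S_N$, some $j' \in \Gamma_0$ satisfies $J_{j'} = J_j$ and $j-j' \in S_N$. (In (b), take $\Gamma_0 = \{0\}$.)

For each $j' \in \Gamma_0$, choose generators of $J_{j'}$ satisfying \eqref{eq:division}, say for all $N \geq N_*$. Realize each generator as the leading coefficient of some $g \in I$ with leading index $j'$. Let $G$ be the resulting finite set. Choose $\epsilon \in [|\pi|,1)$ so that each $g \in G$ differs from its leading term by an element of norm at most $\epsilon|g|$. We claim the following.
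\begin{itemize}
\item[$(*)$]
If $N \geq N_*$, $\delta>0$, and $f \in I$ satisfies $|f| \leq \delta$ and $d_N(f) \leq \epsilon\delta$, then there exist $a_g \in V_{N+1}$ with $|a_g g| \leq \delta$ and $|f - \sum_{g \in G} a_g g| \leq \epsilon\delta$.
\end{itemize}
To see this, let $\Sigma$ be the finite set of $j$ with $|f_jz^j| > \epsilon\delta$. The bound on $d_N(f)$ implies that
\begin{equation} \label{eq:support}
j \in S_N, \qquad \red(f_j) \in \overline{W}_N[T] \qquad (j \in \Sigma).
\end{equation}
If $\Sigma$ is nonempty, let $j \in \Sigma$ be the leading index and choose $j'$ as above. Apply \eqref{eq:division} to $\red(f_j) \in J_{j'}$ and lift the coefficients. We obtain $a_g \in z^{j-j'}W_{N+1}[T]$, for those $g$ of leading index $j'$, such that $|a_gg| \leq \delta$ and the term of index $j$ in $f - \sum a_g g$ has norm at most $|\pi|\delta$. The other terms of $f$ change by at most $\epsilon\delta$. This subtraction therefore removes $j$ from $\Sigma$, adds no index, and preserves \eqref{eq:support}. Repeating it proves $(*)$.

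Now let $f \in I$ be nonzero. For $i \geq 0$, let $\ell_i$ be the least $N$ such that $d_N(g) \leq \epsilon^{i+1}|g|$ for all $g \in G \cup \{f\}$. Since $d_N(g) = o(1/N)$, for each $\eta>0$ we have $\ell_i \leq \lceil \eta\epsilon^{-i} \rceil$ for large $i$. Put $N_i = N_* + \ell_i + 2i$; then $N_i\epsilon^i \to 0$. We construct $a_{g,i} \in V_{N_i+1}$ such that
\[
|a_{g,i}\, g| \leq \epsilon^i|f|, \qquad |f^{(i)}| \leq \epsilon^i|f|, \qquad \mbox{where } f^{(i)} = f - \sum_{i'<i} \sum_{g \in G} a_{g,i'}\, g.
\]
Suppose that $f^{(i)}$ has been obtained. For $i'<i$, we have $a_{g,i'} \in V_{N_i-1}$ and $N_i - 1 \geq \ell_i$, so
\[
d_{N_i}(a_{g,i'}\,g) \leq |a_{g,i'}|\, d_{N_i-1}(g) \leq \epsilon^{i+1}|f|.
\]
Hence $d_{N_i}(f^{(i)}) \leq \epsilon^{i+1}|f|$, and $(*)$ produces the $a_{g,i}$. By \eqref{eq:level}, $\|a_{g,i}\| \leq (N_i+2)\epsilon^i|f|/|g|$ tends to $0$. Thus each sum $\sum_i a_{g,i}$ converges in $\calB_V$, and $f$ lies in the ideal generated by $G$. This proves that $\calB_V$ is noetherian.

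Finally, let $I$ be generated by a nonzero $a \in F$. Then $J_j = E[T]$ for all $j$, so the set $G \subset I$ also serves in the above argument for the unit ideal. Hence $a$ is a unit in $\calB_V$, and so in its quotient $F$.
\end{proof}

\begin{example}
Let $D$ be the completion of $K(t_1,t_2,\dots)$ for the Gauss norm. For $2^l \leq N+1 < 2^{l+1}$, let $W_N$ be the closure of $K(t_1,\dots,t_l)$. Then $D_W$ is the nonuniform field of \cite[Example~2.15]{banach-fields}. Condition \eqref{eq:division} holds by faithful flatness as soon as $H \subset \overline{W}_N[T]$, so this field is strongly noetherian. Over a discretely valued base, this answers the question in \cite[Remark~2.17]{banach-fields}.
\end{example}

\section{Some Banach fields}

We now choose scales for which the three circles inequality fails. The following lemma is where the number of variables enters.

\begin{lemma} \label{L:generic}
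Put $E = k(u_1,\dots,u_{n+1})$. Let $U$ be a finite-dimensional $k$-subspace of $E$, and let $J_1,\dots,J_m$ be ideals of $E[T] = E[T_1,\dots,T_n]$. There is a monomial $y$ in $u_1,\dots,u_{n+1}$, with all exponents positive, such that for all sufficiently large $M$ the following holds: if $f_0,\dots,f_d \in U[T]$ and $\sum_j y^{Mj} f_j \in J_i$, then $f_j \in J_i$ for all $j$.
\end{lemma}
\begin{proof}
By primary decomposition, we may assume that each $J_i$ is primary. Fix one such ideal $J$, with radical $\frakq$. Let $\kappa$ be the residue field of $\frakq$, and let $\kappa_0$ be the subfield generated over $k$ by the images of $T_1,\dots,T_n$. Since $\kappa_0$ has transcendence degree at most $n$ over $k$, the vectors $e \in \ZZ^{n+1}$ for which $u^e$ is algebraic over $\kappa_0$ form a subgroup of rank at most $n$. Choose $e$ with positive entries outside the $m$ subgroups obtained in this way, and put $y = u^e$.

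Returning to $J$, choose a nonarchimedean absolute value $|\bullet|_*$ on $\kappa$ which is trivial on $\kappa_0$ and satisfies $|y|_*>1$. The ring $E[T]/J$ embeds into its localization $Q$ at $\frakq$, which has a finite composition series $Q = Q_0 \supset Q_1 \supset \cdots$ with $Q_t/Q_{t+1} \cong \kappa$. Let $P$ be the image of $U[T]$ in $Q$, and let $P_t$ be the image of $P \cap Q_t$ in $\kappa$. These are finite $k[T]$-modules, so $P_t$ lies in a finite-dimensional $\kappa_0$-subspace of $\kappa$. Hence $|\bullet|_*$ takes only finitely many values on $P_t$. For large $M$, nonzero elements of $y^{Mj}P_t$ and $y^{Mj'}P_t$ therefore have different absolute values whenever $j \neq j'$, and so the sum $\sum_j y^{Mj}P_t$ is direct.

Suppose that $\sum_j y^{Mj}f_j$ vanishes in $Q$ but some $f_j$ does not. Take the largest $t$ for which all of the $f_j$ lie in $Q_t$. Reducing modulo $Q_{t+1}$ gives a contradiction.
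\end{proof}

\begin{theorem} \label{T:field n}
Suppose that $k$ is countable, and let $n \geq 0$. There exist a Banach algebra $F$ of countable type which is a field and elements $u_1,\dots,u_{n+1} \in F^\times$ with the following properties.
\begin{enumerate}
\item[(a)]
For every irrational $\rho$, the ring $F\{T_1,\dots,T_n,z/\rho\}$ is noetherian.
\item[(b)]
In $B = F\langle u_1,\dots,u_n \rangle$, the unit $u_{n+1}$ violates the three circles inequality at radius $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D$ be the completion of $K(u_1,\dots,u_{n+1})$ for the Gauss norm, let $D'$ be the closure of $K(u_1,\dots,u_n)$, and put $u = u_{n+1}$. The residue field $E$ of $D$ is countable. List its elements as $e_1,e_2,\dots$ and the ideals of $E[T_1,\dots,T_n]$ as $J_1,J_2,\dots$, allowing repetitions. Fix a finite set of nonzero generators for each $J_i$. We build a scale $W$ of finite-dimensional spaces in stages, starting from $W_0 = K$.

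At stage $m \geq 1$, suppose that $W_0,\dots,W_a$ have been defined, and put $b = m(a+2)$. First choose finite-dimensional $K$-subspaces $W_a = U_a \subseteq \cdots \subseteq U_b$ of $D$ such that $e_m \in \overline{U}_{a+1}$, and such that for $a \leq N < b$ we have $U_NU_N \subseteq U_{N+1}$ and \eqref{eq:division} holds for $J_1,\dots,J_m$ with $U$ in place of $W$. This is possible because each $J_i \cap \overline{U}_N[T]$ is a finite $k[T]$-module.

Let $U'$ be the $D'$-span of $U_b$. Then $\overline{U'}$ has finite dimension over $k(u_1,\dots,u_n)$. Consequently, the degrees of its nonzero elements as rational functions of $u$ lie in some interval $[-c,c]$. Apply Lemma~\ref{L:generic} to $\overline{U}_b$ and $J_1,\dots,J_m$, and take $M$ large and even. We obtain a monomial
\[
\xi = y^M = p u^{2s}, \qquad s > c,
\]
where $p$ is a monomial in $u_1,\dots,u_n$. Define
\[
W_N = \sum_{j=0}^{2^{N-a-1}} \xi^j U_N \qquad (a < N \leq b).
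\]
Then $W_NW_N \subseteq W_{N+1}$ for $a \leq N < b$.

The intervals $[2sj-c,2sj+c]$ are pairwise disjoint and do not contain $s$. By comparing degrees of reductions, we see that the subspaces $D'pu^s, U', \xi U', \xi^2U', \dots$ of $D$ are orthogonal. This has two consequences. One is that $\overline{W}_N = \bigoplus_j \xi^j\overline{U}_N$. By Lemma~\ref{L:generic} and the choice of the $U_N$, it follows that \eqref{eq:division} holds for $J_1,\dots,J_m$ and $a < N < b$; it also holds for $N = a$ because $U_{a+1} \subseteq W_{a+1}$. The other is that
\begin{equation} \label{eq:far}
\mbox{the distance from $pu^s$ to the $D'$-span of $W_b$ is $1$.}
\end{equation}
This completes stage $m$.

The resulting scale admits division in $n$ variables. Put $F = D_W$. By Lemma~\ref{L:approx} and Theorem~\ref{T:division}, $F$ is a field of countable type satisfying (a).

To check (b), consider the data of stage $m$. In $B$, we have $\|p\| \leq 1$ because $p$ is the image of a monomial in $T$, and $\|pu^{2s}\| \leq a+2$ because $\xi \in W_{a+1}$. Let $f \in F\{T\}$ be any lift of $pu^s \in B$. The evaluation map $D\{T\} \to D$ taking $T_i$ to $u_i$ does not increase norms, takes $f$ to $pu^s$, and takes $W_b\{T\}$ into the $D'$-span of $W_b$. By \eqref{eq:far}, $d_b(f) \geq 1$, so $\|f\| \geq b$. Hence $\|pu^s\| \geq m(a+2)$ in $B$. Since $m$ is arbitrary, this proves (b).
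\end{proof}

For irrational radii, a simpler form of the same construction suffices.

\begin{theorem} \label{T:field r}
For any irrational $r$, there exists a strongly noetherian Banach algebra $F$ of countable type which is a field and contains a unit $z$ violating the three circles inequality at radius $r$.
\end{theorem}
\begin{proof}
We choose the sets $S_N$ in Theorem~\ref{T:division}(b), with $\rho = r$, starting from $S_0 = \{-1,0,1\}$. At stage $m$, suppose that $S_0,\dots,S_a$ have been defined and lie in $[-c,c]$. Put $b = m(a+2)$, choose an integer $s > 2^{b-a}c$, and define
\[
S_N = \{2sj+i: i,j \in \ZZ,\ 0 \leq j \leq 2^{N-a-1},\ |i| \leq 2^{N-a}c\} \qquad (a < N \leq b).
\]
These sets satisfy the required conditions. Since $2s \in S_{a+1}$ and $s \notin S_b$, we have $\|z^{2s}\| \leq (a+2)r^{2s}$ and $\|z^s\| \geq m(a+2)r^s$. Thus the inequality fails with $p=1$.
\end{proof}

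\section{Passage to multiplicative norms}
\label{sec:Lech}

The fields just constructed are not uniform. To remedy this, we form the open unit disc over a Banach algebra and attach a valued field along its boundary, by a glueing in the style of \cite{bl}. Throughout \S\ref{sec:Lech}, let $F$ be any nonzero Banach algebra of countable type.

\begin{defn}
Choose a bounded open $\frako$-subalgebra $F_1$ of $F$, and put $\frakm = \pi F_1$ and $F_0 = \frako + \frakm$. Then $F_0/\frakm = k$ and $\frakm^2 \subseteq \pi F_0 \subseteq \frakm$, so $F_0$ is a separated complete local ring. Its reduction has the form
\[
S = F_0/\pi F_0 = k \oplus V, \qquad V^2 = 0,
\]
with $V$ of at most countable dimension. Choose $s_1,s_2,\ldots \in \frakm$ whose images span $V$. Equip $F$ with the norm having unit ball $F_0$ and values in $|K|$.

Put $P_0 = F_0\ps{x}$, and let $L_0$ be the $\pi$-adic completion of $P_0[x^{-1}]$. Both $L_0$ and $L_0/P_0$ are $\pi$-torsion-free and $\pi$-adically complete, and $L_0/\pi L_0 = S((x))$. In particular, $L_0$ is local with residue field $k((x))$.
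\end{defn}

\begin{defn}
The field $k((x))$ has infinite transcendence degree over $k(x)$; this holds for the prime field by cardinality, and then for $k$ by linear disjointness. Choose $\gamma_1,\gamma_2,\ldots \in x\frako\ps{x}$ whose reductions are algebraically independent over $k(x)$. Map the polynomial ring $\frako[x,y_1,y_2,\dots]$ to $P_0$ by
\[
y_i \mapsto s_i + \gamma_i.
\]
A polynomial not divisible by $\pi$ has nonzero image in $k((x))$, and so becomes a unit in $L_0$. We thus obtain a map $\Omega_0 \to L_0$, where $\Omega_0$ is the valuation ring of the completion $\Omega$ of $K(x,y_1,y_2,\dots)$ for the Gauss norm. Its reduction is an embedding of the field $\omega = k(x,y_1,y_2,\dots)$ into $S((x))$, so the map is injective. Put
\[
A_0 = \Omega_0 \cap P_0, \qquad A = A_0[\pi^{-1}], \qquad R = A_0/\pi A_0.
\]
Then $A$ is a closed subalgebra of $\Omega$ with unit ball $A_0$, and $x \in A$ has norm $1$.
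\end{defn}

\begin{lemma} \label{L:glue}
The following statements hold.
\begin{enumerate}
\item[(a)]
We have $\omega + S\ps{x} = S((x))$, $\omega \cap S\ps{x} = R$, and $R[x^{-1}] = \omega$.
\item[(b)]
For $g \in A$ of norm $1$, the map $A_0/gA_0 \to P_0/gP_0$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $k[x,y_1,y_2,\dots]$ surjects onto $S\ps{x}/(x)$ by the choice of the $s_i$, and hence onto $S\ps{x}/(x^m)$ for all $m$. Since $x$ is invertible in $\omega$, this gives the first equality in (a). By $\pi$-adic completeness, the sequence
\[
0 \to A_0 \to \Omega_0 \oplus P_0 \to L_0 \to 0
\]
is then exact. It stays exact modulo $\pi$ because $L_0$ is $\pi$-torsion-free. This gives the second equality, and the third follows. For (b), note that $g$ is a unit in $\Omega_0$, so it acts bijectively on $P_0/A_0 \cong L_0/\Omega_0$.
\end{proof}

The ring $R$ need not be noetherian, but it has the following weaker property.

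\begin{lemma} \label{L:torsion}
For any $h_1,\dots,h_m \in R[T]$, there exists $N \geq 1$ such that
\[
x^N \Big( R[T] \cap \sum_i h_i\, \omega[T] \Big) \subseteq \sum_i h_i R[T].
\]
\end{lemma}
\begin{proof}
The coefficients of the $h_i$ involve only finitely many of the $y_j$. They therefore lie in $S'\ps{x}$, where $S' = k \oplus V'$ for some finite-dimensional $V' \subseteq V$. Write $V = V' \oplus V''$. Since $V^2=0$, we have
\[
S\ps{x}[T]/(h) = S'\ps{x}[T]/(h) \ \oplus\ \big(V''\ps{x} \otimes_{k\ps{x}} k\ps{x}[T]/(h)\big).
\]
The rings $S'\ps{x}[T]$ and $k\ps{x}[T]$ are noetherian, and $V''\ps{x}$ is flat over $k\ps{x}$. Hence the $x$-power torsion of this module is killed by some $x^N$.

Let $f \in R[T] \cap \sum_i h_i\,\omega[T]$. Its class in the above module is $x$-power torsion, so we may write
\[
x^Nf = \sum_i a_ih_i = \sum_i b_ih_i, \qquad a \in S\ps{x}[T]^m, \quad b \in \omega[T]^m.
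\]
As $\omega$ is a field, $S((x))[T]$ is flat over $\omega[T]$. Thus $a-b = \sum_l c_l\sigma_l$, where $c_l \in S((x))[T]$ and the $\sigma_l \in \omega[T]^m$ are relations among the $h_i$. By Lemma~\ref{L:glue}(a), we may rescale so that $\sigma_l \in R[T]^m$, and then write $c_l = c_l' + c_l''$ with $c'_l \in \omega[T]$ and $c''_l \in S\ps{x}[T]$. The vector
\[
a - \sum_l c_l''\sigma_l = b + \sum_l c'_l\sigma_l
\]
has entries in $R[T]$ and expresses $x^Nf$ in terms of the $h_i$.
\end{proof}

\begin{theorem} \label{T:Lech}
The closed subalgebra $A$ of the discretely valued field $\Omega$ has the following properties.
\begin{enumerate}
\item[(a)]
There are isomorphisms of Banach algebras $A/xA \cong F$ and $A\langle \pi^{-1}x \rangle \cong F\{Z\}$.
\item[(b)]
For nonzero $g \in A$, the ring $A/gA$ is isomorphic to the quotient of $F[x]$ by a monic polynomial. In particular, $A$ is noetherian if $F$ is, and is a Dedekind domain if $F$ is a field.
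\item[(c)]
If $F\{T_1,\dots,T_n,x/\rho\}$ is noetherian for values $\rho<1$ arbitrarily close to $1$, then $A$ is $n$-noetherian.
\item[(d)]
The ring $A$ is strongly noetherian if and only if $F$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{L:glue}(b), we have $A_0/(x^m) = F_0[x]/(x^m)$ for all $m$. This gives the first part of (a). By its universal property, $A\langle \pi^{-1}x \rangle$ is obtained from $A_0[Z]/(\pi Z-x)$ by completing $\pi$-adically and inverting $\pi$. Modulo $\pi^m$, the element $x^m$ vanishes in this ring, so
\[
A_0[Z]/(\pi Z - x,\pi^m) = F_0[x,Z]/(\pi Z-x,\pi^m) = F_0[Z]/(\pi^m).
\]
This gives the second part of (a).

To prove (b), we may assume that $|g|=1$. Then $g$ has nonzero image in $k\ps{x}$. By Weierstrass preparation over the complete local ring $F_0$ \cite[VII, \S 3.8]{bourbaki}, $P_0/gP_0$ is the quotient of $F_0[x]$ by a monic polynomial. Now apply Lemma~\ref{L:glue}(b). If $F$ is a field, it follows that every proper quotient of the domain $A$ is an artinian principal ideal ring, so $A$ is Dedekind.

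To prove (c), put $\calC = A\{T\}$ and $\calC_0 = A_0\{T\}$. The norm on $\calC$ is multiplicative, and we have
\begin{equation} \label{eq:jets}
\calC_0/(x^m) = F_0\{T\}[x]/(x^m) \qquad (m \geq 1).
\end{equation}
By Cohen's theorem, it is enough to show that each prime ideal $I$ of $\calC$ is finitely generated. If $x \in I$, this holds because $\calC/(x) = F\{T\}$ is noetherian. Assume that $x \notin I$, and put $I_0 = I \cap \calC_0$.

We first choose generators at the boundary. Take finitely many $g_i \in I_0$ whose reductions generate the same ideal of $\omega[T]$ as does the reduction of $I_0$. Since $I_0 \cap \pi\calC_0 = \pi I_0$, Lemma~\ref{L:torsion} yields $N$ with $x^NI_0 \subseteq \sum_i g_i\calC_0 + \pi I_0$. By induction,
\begin{equation} \label{eq:boundary}
x^{Nt}I_0 \subseteq \sum_i g_i\calC_0 + \pi^tI_0 \qquad (t \geq 1).
\end{equation}

We next choose generators in the interior. Pick $\rho<1$ such that $\rho^N > |\pi|$ and $\calC' = F\{T,x/\rho\}$ is noetherian. The inclusion $A_0 \subseteq F_0\ps{x}$ defines a map $\calC \to \calC'$ which does not increase norms. Take finitely many $g'_j \in I_0$ generating the closed ideal $I\calC'$. By the open mapping theorem, there exists $C \geq 1$ such that each $f \in I_0$ can be written in $\calC'$ as $\sum_j a'_jg'_j$ with $\|a'_j\| \leq C$. Fix $t$ so large that $C' = C\rho^{-Nt}$ satisfies $C'|\pi|^t \leq |\pi|$.

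Given $f \in I_0$, choose the $a'_j$ as above. In each of them, the coefficients of $1,x,\dots,x^{Nt-1}$ have norm at most $C'$. By \eqref{eq:jets}, there exist $a_j \in \calC$ with $|a_j| \leq C'$ and $a_j \equiv a'_j \pmod{x^{Nt}}$, and then
\[
f - \sum_j a_jg'_j = x^{Nt}f'
\]
for some $f' \in \calC$. We have $|f'| \leq C'$ because the norm is multiplicative, and $f' \in I$ because $I$ is prime. By \eqref{eq:boundary},
\[
f = \sum_j a_jg'_j + \sum_i b_ig_i + f'', \qquad |a_j|,|b_i| \leq C', \quad f'' \in \pi I_0.
\]
The constant $C'$ does not depend on $f$. We may thus iterate and sum, to conclude that the $g_i$ and $g'_j$ generate $I$. This proves (c).

For $\rho = |\pi|^{1/M}$, the ring $F\{T,x/\rho\}$ is finite over the Tate algebra in $T$ and $x^M/\pi$. Hence (d) follows from (a) and (c).
\end{proof}

\section{Failure of the sheaf property}

We now combine the two constructions.

\begin{theorem} \label{T:main1}
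Suppose that $k$ is countable. For every $n \geq 0$, there exists a Banach algebra $A$ with multiplicative norm which is a Dedekind domain and has the following properties.
\begin{enumerate}
\item[(a)]
The ring $A\{T_1,\dots,T_n\}$ is noetherian.
\item[(b)]
The ring $A\{T_1,\dots,T_{n+1}\}$ is not noetherian.
\item[(c)]
For no choice of $A^+$ is the structure presheaf on $\Spa(A,A^+)$ a sheaf.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $F$ and $B$ as in Theorem~\ref{T:field n}, and apply Theorem~\ref{T:Lech} to $F$. The resulting ring $A$ is Dedekind, and (a) holds because irrational radii are dense. The ring in (b) surjects onto $B\{T_{n+1}\}$, which is not noetherian by Lemma~\ref{L:circles}.

By Theorem~\ref{T:Lech}(a), the ring $B' = F\{Z\}\langle u_1,\dots,u_n \rangle$ is a rational localization of $A$. The natural map $B \to B'$ has a bounded left inverse taking $Z$ to $0$. Hence $u_{n+1}$ also violates the three circles inequality in $B'$, and Lemma~\ref{L:circles} gives (c).
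\end{proof}

\begin{remark}
For $K = \QQ_p$, the ring $A$ is regular and excellent, being a Dedekind domain of characteristic $0$. If one gives up the multiplicative norm, then the field $F$ itself has properties (a)--(c), by the same proof.
\end{remark}

\begin{theorem} \label{T:main2}
Let $k$ be arbitrary and let $r$ be irrational. There exists a strongly noetherian Banach algebra $A$ with multiplicative norm which is a Dedekind domain and has the following properties.
\begin{enumerate}
\item[(a)]
The ring $A\{T/r\}$ in one variable is not noetherian.
\item[(b)]
For no choice of $A^{\Gr}$ is the structure presheaf on $\Spra(A,A^{\Gr})$ a sheaf.
\item[(c)]
Let $L$ be any complete extension of $K$ with $r \in |L^\times|$, and put $A_L = A \widehat{\otimes}_K L$. For no choice of $A_L^+$ is the structure presheaf on $\Spa(A_L,A_L^+)$ a sheaf.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{T:Lech} to the field $F$ of Theorem~\ref{T:field r}. The ring $A\{T/r\}$ surjects onto $F\{T/r\}$, and $z$ violates the three circles inequality at radius $r$ both in $F$ and in the rational localization $F\{Z\}$ of $A$. Thus (a) and (b) follow from Lemma~\ref{L:circles}.

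For (c), universal properties give $A_L\langle \pi^{-1}x \rangle = F\{Z\} \widehat{\otimes}_K L$. Since $K$ is discretely valued, the map $K \to L$ has a bounded $K$-linear retraction, so $F$ is topologically embedded in this ring. Choose $\lambda \in L$ with $|\lambda| = r$. Then $z/\lambda$ violates the three circles inequality at radius $1$, and Lemma~\ref{L:circles} applies again.
\end{proof}

\begin{remark}
In Theorem~\ref{T:main2}, the rings $A$, $K$, and $L$ are all strongly noetherian, hence sheafy by \cite[Theorem~2.2]{huber2}, and all have multiplicative norms. Even so, their completed tensor product is not sheafy. Note also that the residue field $A/xA$ is not uniform. Thus the condition on maximal ideals considered in \cite[Remark~8.14]{reified} can fail for a uniform strongly noetherian ring.
\end{remark}

\begin{example}
Apply Theorem~\ref{T:Lech} to $F = K[\epsilon]/(\epsilon^2)$. We obtain a strongly noetherian domain with multiplicative norm which has a nonreduced rational localization. It is therefore sheafy and uniform, but not stably uniform. To our knowledge, rings with these three properties have also been constructed by Birkbeck and Torzewski, and we claim no priority for their existence.
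\end{example}

\section{A sheafy example}

Finally, we show that the Hilbert basis theorem can fail for a uniform ring even when the structure presheaf is a sheaf, with no restriction on $k$. We use an infinite cover of the open unit disc which is inert in the interior and split at the boundary. The use of an infinite tensor product to build a noetherian ring goes back to \cite{hochster}.

\begin{defn}
Let $D$ be the completion of $K(t_1,t_2,\dots)$ for the Gauss norm, with valuation ring $\frako_D$. Put $\varpi_i = \pi^{4^i}$ and
\[
P_i = y_i^2 - (\varpi_i + x^{8^i})y_i - t_i\varpi_i^2 \qquad (i \geq 1).
\]
Let $B$ be a Banach $D$-algebra with a submultiplicative norm and a marked element $x$ of norm at most $1$. For $l \geq 0$, let $Y^l(B)$ be the completion of $B[y_i: i>l]/(P_i: i>l)$ for the norm making the squarefree monomials $y_S$ an orthonormal basis over $B$. This norm $\|\bullet\|$ is again submultiplicative. Write $Y = Y^0$, and put $F^l = Y^l(D)$ with $x=0$.
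\end{defn}

\begin{lemma} \label{L:interior}
The following statements hold.
\begin{enumerate}
\item[(a)]
The ring $F^l$ carries a multiplicative norm $|\bullet| \leq \|\bullet\|$ extending that of $D$, with $|y_i| = |\varpi_i|$. Moreover, $F^l$ is a $1$-noetherian field.
\item[(b)]
For $\rho = |\pi|^{1/M}$ with $M$ a positive integer, the ring $Y(D\{x/\rho\})$ is noetherian.
\end{enumerate}
\end{lemma}
\begin{proof}
In $F^l$, the elements $z_i = y_i/\varpi_i$ satisfy $z_i^2 - z_i = t_i$. Hence $D_m = D[z_{l+1},\dots,z_m]$ is an unramified field extension of $D$, with the squarefree monomials in the $z_i$ as an orthonormal basis. This gives the norm $|\bullet|$. The identification $F^l = Y^m(D_m)$ gives another norm $\|\bullet\|_m \leq \|\bullet\|$, which is equivalent to $\|\bullet\|$.

Let $T$ be one variable and let $f \in F^l\{T\}$ be nonzero. Choose $m$ and $f' \in D_m\{T\}$ with $\|f-f'\| < |f|$. After scaling by an element of $D_m$, we have $\|f-P\|_m<1$ for a monic polynomial $P$ over the valuation ring of $D_m$. If $f$ is constant, then $P=1$ and $f$ is a unit; so $F^l$ is a field. In general, Weierstrass division shows that $F^l\{T\}/(f)$ is finite over $F^l$. This proves (a).

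For (b), put $B = D\{x/\rho\}$ and choose $l$ so that $\rho^{8^i} < |\varpi_i|$ for $i>l$. For such $i$, the element $z = y_i/\varpi_i$ satisfies $z^2 - (1+\beta)z = t_i$ with $|\beta|<1$. By Hensel's lemma, the equation $z'^2 - z' = t_i$ has a solution $z' = \alpha + \alpha'z$ with $\alpha,\alpha' \in B$ and $|\alpha|,|\alpha'-1|<1$. Replacing each $y_i$ with $\varpi_iz'$ again gives an orthonormal basis, and so identifies $Y^l(B)$ with $F^l\{x/\rho\}$. This ring is finite over the Tate algebra in $x^M/\pi$, and $Y(B)$ is finite over it. Hence (b) follows from (a).
\end{proof}

\begin{theorem} \label{T:main3}
Equip $\Lambda = \frako_D\ps{x}[\pi^{-1}]$ with the Gauss norm, and put $A = Y(\Lambda)$. Then $A$ is a uniform noetherian domain, and $(A,A^+)$ is sheafy for every $A^+$. However, the rational localization of $A$ defined by $v(x) \geq 1$ is the ring of continuous functions from a Cantor set to a field. In particular, $A$ is not $1$-noetherian.
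\end{theorem}
\begin{proof}
The completion $\calE$ of $\Lambda[x^{-1}]$ is a discretely valued field. The localization in question is $Y(\calE)$, into which $A$ embeds isometrically. Over $\calE$, each $P_i$ has two roots which are distinct modulo $\pi$. Hence $Y(\calE)$ is isometric to the ring of continuous $\calE$-valued functions on the Cantor set $X$ of sequences $\eta = (\eta_i)$ of roots. This proves that $A$ is uniform, and also the last two assertions.

We next show that a nonzero $g \in A$ does not vanish at any $\eta \in X$. After dividing by powers of $x$ and $\pi$, we may assume that $\|g\| \leq 1$ and that the image $g(0)$ of $g$ in $F^0$ is nonzero. Put $\theta = |g(0)|$. Each $\eta_i$ is congruent modulo $\varpi_i$ to some $\lambda_i \in \{0, \varpi_i + x^{8^i}\}$. Let $A_l = \Lambda[y_1,\dots,y_l] \subset A$, and let $g_l \in A_l$ be obtained by substituting $\lambda_i$ for $y_i$, for all $i>l$, in the expansion of $g$ in the $y_S$. Then
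\[
|g(\eta) - g_l(\eta)| \leq |\varpi_{l+1}|, \qquad |g(0) - g_l(0)| \leq |\varpi_{l+1}|.
\]
Take $l$ so large that $|\varpi_{l+1}| < \theta^{2^l}$. The norm $\nu \in \Lambda$ of $g_l$ satisfies $|\nu| \geq |\nu(0)| = \theta^{2^l}$. In $\calE$, it is a product of $2^l$ factors of absolute value at most $1$, one of which is $g_l(\eta)$. Hence $|g_l(\eta)| \geq \theta^{2^l}$, and so $g(\eta) \neq 0$.

Thus every nonzero $g \in A$ is a unit in $Y(\calE)$, and $A$ is a domain. Since $A[x^{-1}]$ is dense in $Y(\calE)$, some multiple $g'$ of $g$ in $A$ satisfies $\|g' - x^N\| \leq |\pi|$ for some $N$. Put $\rho = |\pi|^{1/(N+1)}$ and $A' = Y(D\{x/\rho\})$. Each of $A$ and $A'$ is the orthogonal sum of the ideal $(x^N)$ and the same space $Q$ of elements of degree less than $N$ in $x$. Since $|\pi| < \rho^N$, each is also the direct sum of $(g')$ and $Q$. Hence $A/(g') \cong A'/(g')$, which is noetherian by Lemma~\ref{L:interior}. It follows that $A$ is noetherian.

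To prove sheafiness, it suffices to check exactness of the \v{C}ech sequence for each covering of a rational localization $B$ of $A$ by two sets $\{v(f) \leq 1\}$ and $\{v(f) \geq 1\}$ \cite[Proposition~2.4.21]{kl}. The union of the $A_l$ is dense in $A$, and small changes in the parameters do not change a rational subspace. We may thus assume that for all large $l$, the parameters defining $B$ lie in $A_l$ and define a rational localization $B_l$ of $A_l$. The ring $A_l$ has a noetherian ring of definition, so it is strongly noetherian, and the usual presentation of $B_l$ is a strict exact sequence. As a Banach $A_l$-module, $A$ is a completed direct sum of copies of $A_l$, and forming such sums preserves strict exact sequences. Hence $B$ is the corresponding completed direct sum of copies of $B_l$.

The union of the $B_l$ is dense in $B$, so we may also assume that $f \in B_l$. By the same reasoning, the \v{C}ech sequence for $B$ is then a completed direct sum of copies of the one for $B_l$. The latter is exact by \cite[Theorem~2.2]{huber2} and strict by the open mapping theorem, so the former is exact.
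\end{proof}

\end{document}
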